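\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eb}{\bar{\mathbb{E}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\BB}{\mathcal{B}}
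\newcommand{\KK}{\mathbf{K}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\dx}{\partial_x}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\dive}{div}

\title{Error expansion and fluctuations of order $3/2$\\ for approximations of stochastic Burgers-type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hairer and Matetski showed that spatial approximations of Burgers-type systems with additive space-time white noise converge uniformly at every rate below $\frac12$. We expand the error at mesh size $\eps$. It is the sum of the error for the linear equation, an explicit term of order $\eps$, and a remainder which is uniformly of order almost $\eps^{3/2}$. Divided by $\eps^{3/2}$, the remainder converges in law to the solution of the linearised equation forced by a new, independent white noise. In the non-gradient case, no method that uses only the Fourier modes $|k|\le1/\eps$ of the noise can exceed the order $\frac32$, and we find the best constant.
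\end{abstract}

\section{Introduction}

This article is concerned with spatial approximations of the system
\begin{equation}\label{eq:spde}
du=\big[\dx^2u+F(u)+G(u)\dx u\big]\,dt+dW,\qquad u(0)=u^0,
\end{equation}
on $\T=\R/2\pi\mathbb Z$. The unknown takes values in $\R^n$, the maps $F:\R^n\to\R^n$ and $G:\R^n\to\R^{n\times n}$ are smooth, and $W$ is a cylindrical Wiener process on $L^2(\T;\R^n)$. The viscosity and the noise strength have been scaled to one.

Solutions fall just short of being $\frac12$-H\"older in space, so $G(u)\dx u$ has no classical meaning. For the Burgers equation one can use the conservation form. Finite difference and Galerkin approximations then converge at every rate below $\frac12$ \cite{AG06,BJ13}; see \cite{CS26} for moment bounds and \cite{DGK26} for discretisation in time. For general $G$, solutions were constructed by Hairer \cite{Hai11} by means of rough paths. The limit of a scheme may contain a correction of It\^o--Stratonovich type \cite{HM12}. Hairer, Maas and Weber \cite{HMW14} proved uniform convergence to the corrected equation at rate almost $\frac16$. Hairer and Matetski \cite{HM16} raised this to almost $\frac12$ for additive noise, and theirs is the closest result to ours.

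The exponent $\frac12$ already limits the approximation of the linear equation, and so says little about the effect of the nonlinearity. When $G=0$ one can do better: Gerencs\'er and Singh \cite{GS22} obtained rate almost $1$ in weak norms, and Anzeletti, Gerencs\'er and Kremp \cite{AGK26} obtained rate almost $\frac32$ on a grid where the linear solution is sampled exactly.

Here we treat general $G$ and determine the error up to and including the order $\eps^{3/2}$, at which a new source of randomness appears. For stochastic differential equations, limit theorems of this kind go back to Kurtz and Protter \cite{KP91}, and the barrier caused by L\'evy areas to Clark and Cameron \cite{CC80}. For other singular equations, related questions are studied in \cite{HP19,BCJ26,GHS26}.

\subsection{Assumptions and statement of the main results}

We consider the schemes of \cite{HM12,HMW14,HM16},
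\begin{equation}\label{eq:scheme}
du_\eps=\big[\Delta_\eps u_\eps+F(u_\eps)+G(u_\eps)D_\eps u_\eps\big]\,dt+H_\eps dW,\qquad u_\eps(0)=u^0,
\end{equation}
understood in the mild sense. The operators $\Delta_\eps$, $D_\eps$, $H_\eps$ have the symbols $-k^2m(\eps k)$, $\ii k\,g(\eps k)$, $h(\eps k)$. The initial value is deterministic and belongs to $\CC^\eta(\T)$ for every $\eta<\frac12$.

\begin{assumption}\label{as:m}
The functions $m$ and $h$ are even, of class $C^2$ near $0$, and $m(0)=h(0)=1$. The function $h$ is bounded, and $m$ takes values in $[c_m,1/c_m]\cup\{\infty\}$ for some $c_m>0$. The variations of $1/m$ and $h$ on $[x,2x]$ are bounded uniformly in $x>0$.
\end{assumption}

Modes with $m=\infty$ are absent from $u_\eps(t)$ for $t>0$, and we set $h=0$ there.

\begin{assumption}\label{as:g}
We have $\ii x\,g(x)=\hat\mu(x):=\int e^{\ii xy}\mu(dy)$ for a finite real signed measure $\mu$ with finite moments of all orders, $\mu(\R)=0$ and $\int y\,\mu(dy)=1$.
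\end{assumption}

Put $\lambda(x)=-h(x)^2\operatorname{Re}\hat\mu(x)/(2\pi x^2m(x))$ and
\begin{gather*}
\Lambda=\int_0^\infty\lambda(x)\,dx,\qquad \Lambda_\eps=\eps\sum_{k\ge1}\lambda(\eps k),\qquad
\cc=\frac12\int y^2\mu(dy),\qquad \mathsf a=\frac1{2\pi}\int_0^\infty\Big(\frac{h^2}{m}-1\Big)\frac{dx}{x^2},\\
\mathsf b_1=\frac1{4\pi}\int_0^\infty\Big(\frac{|g|^2h^2}{m^2}-1\Big)\frac{dx}{x^2},\qquad
\mathsf b_2=\frac1{4\pi}\int_0^\infty\Big(\frac{\operatorname{Re}(g^2)h^2}{m^2}-1\Big)\frac{dx}{x^2}.
\end{gather*}
Since $\lambda$ is of bounded variation, $\Lambda-\Lambda_\eps=O(\eps)$. Repeated component indices $i,q,r$ are summed. Let $\bar u$ solve \eqref{eq:spde} in the sense of \cite{Hai11}, with $F$ replaced by $\bar F=F-\Lambda\dive G$, where $(\dive G)_i=\partial_rG_{ir}$. Fix $T>0$, and let $\Omega_T$ be the event that the blow-up time of $\bar u$ exceeds $T$. Let $X$ and $X_\eps$ solve \eqref{eq:spde} and \eqref{eq:scheme} with $F=0$ and $G=0$.

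We write $\GG f$ for the solution of the linearised equation
\begin{equation}\label{eq:lin}
\partial_tw=\dx^2w+D\bar F(\bar u)w+\big(DG(\bar u)w\big)\dx\bar u+G(\bar u)\dx w+f,\qquad w(0)=0.
\end{equation}
Here a product $H(\bar u)\dx\bar u$ means the limit of $H(P_L\bar u)\dx P_L\bar u$, where $P_L$ projects onto the spatial modes $|k|\le L$. These objects are constructed in Section~\ref{sec:wp}. With all coefficients evaluated at $\bar u$, and with $\Delta_u$ the Laplacian on $\R^n$, set
\begin{align*}
f^{(1)}_i&=\frac{\mathsf a}2\big(\Delta_u\bar F_i+\Delta_uG_{ir}\,\dx\bar u_r\big)+\partial_qG_{ir}\big(\mathsf b_1G_{qr}-\mathsf b_2G_{rq}\big),\\
w_N&=\GG\Big[G\,\dx^2P_N\bar u+\frac N{2\pi}\dive G\Big],\qquad w_\infty=\lim_{N\to\infty}w_N .
\end{align*}
The remainder $\RR_\eps$ is defined by
\begin{equation}\label{eq:expansion}
u_\eps=\bar u+(X_\eps-X)+(\Lambda-\Lambda_\eps)\,\GG[\dive G]+\eps\big(\GG f^{(1)}+\cc\,w_\infty\big)+\RR_\eps .
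\end{equation}
The term $\cc\,w_\infty$ is omitted if $\cc=0$, and we put $\RR_\eps=\infty$ if $u_\eps$ blows up by time $T$.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:m} and~\ref{as:g} hold. If $\cc\neq0$, then $w_N$ converges uniformly, almost surely on $\Omega_T$. For every $\kappa>0$,
\[
\lim_{\eps\downarrow0}\PP\Big[\Omega_T\cap\Big\{\sup_{(0,T]\times\T}|\RR_\eps|>\eps^{\frac32-\kappa}\Big\}\Big]=0 .
\]
\end{theorem}

To describe the remainder at its exact order, put
\[
\mathfrak k(\omega,x)=\frac{h(x)^2\hat\mu(x)}{\omega^2+x^4m(x)^2}-\frac{\ii x-\cc x^2}{\omega^2+x^4},\qquad
\sigma_+^2=\frac1{2\pi^2}\int_{\R^2}(\operatorname{Re}\mathfrak k)^2,\qquad
\sigma_-^2=\frac1{2\pi^2}\int_{\R^2}(\operatorname{Im}\mathfrak k)^2 .
\]
For $\varphi\in C_c^\infty((0,T)\times\T;\R^n)$ let $\psi=\GG^*\varphi$ and $\Phi_{qr}=\psi_i\,\partial_qG_{ir}(\bar u)$. Let $\Phi^{\rm s}$ and $\Phi^{\rm a}$ be the symmetric and antisymmetric parts of $\Phi$, and set
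\[
\Sigma=\sigma_+^2\|\Phi^{\rm s}\|^2+\sigma_-^2\|\Phi^{\rm a}\|^2,
\]
with the norm of $L^2([0,T]\times\T;\R^{n\times n})$. Let $\mathcal Z$ be a standard normal variable independent of $W$.

\begin{theorem}\label{thm:clt}
Under the same assumptions, $\eps^{-3/2}\langle\RR_\eps,\varphi\rangle$ converges to $\sqrt\Sigma\,\mathcal Z$ stably in law on $\Omega_T$. That is, for all $\theta\in\R$ and all bounded random variables $\mathfrak B$,
\[
\E\Big[1_{\Omega_T}\mathfrak B\,e^{\ii\theta\eps^{-3/2}\langle\RR_\eps,\varphi\rangle}\Big]\to\E\Big[1_{\Omega_T}\mathfrak B\,e^{-\theta^2\Sigma/2}\Big].
\]
\end{theorem}

Thus the limit solves \eqref{eq:lin} with the forcing $\partial_qG_{ir}(\bar u)\,\xi_{qr}$, where $\xi$ is a matrix-valued white noise independent of $W$. Its antisymmetric part cannot be removed by any choice of method.

\begin{theorem}\label{thm:barrier}
Let $\mathcal Y_\eps$ be any random variables measurable with respect to the modes $|k|\le1/\eps$ of $W$. For every $\delta>0$,
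\[
\limsup_{\eps\downarrow0}\PP\Big[\Omega_T\cap\big\{|\langle\bar u,\varphi\rangle-\mathcal Y_\eps|\le\delta\eps^{3/2}\big\}\Big]
\le\PP\Big[\Omega_T\cap\big\{\|\Phi^{\rm a}\|\,|\mathcal Z|\le\sqrt{6\pi}\,\delta\big\}\Big].
\]
Equality is attained by a corrected Galerkin approximation.
\end{theorem}

\begin{remark}
We always have $\sigma_->0$. Otherwise, letting $\omega\to\infty$ would give $h^2\operatorname{Im}\hat\mu(x)=x$ for almost all $x$, whereas the left side is bounded. Moreover, $\Phi^{\rm a}$ vanishes for all $\varphi$ only if $\GG$ annihilates each curl $(\partial_qG_{\cdot r}-\partial_rG_{\cdot q})(\bar u)$. By \eqref{eq:lin} the curl then vanishes along $\bar u$. In all other cases the exponent $\frac32$ in Theorem~\ref{thm:main} is sharp, for every scheme.
\end{remark}

\begin{remark}
Since $X_\eps-X$ is uniformly of order almost $\eps^{1/2}$, Theorem~\ref{thm:main} contains the rate of \cite{HM16} for our data. For the one-sided difference, $m=h=1$ and $\mu=\delta_1-\delta_0$, one has $X_\eps=X$ and $\Lambda_\eps=\frac14-\frac\eps{8\pi}$. Hence the extrapolation $2u_{\eps/2}-u_\eps$ converges to $\bar u$ uniformly at every rate below $\frac32$.
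\end{remark}

\begin{remark}
We assume somewhat more than \cite{HM16}. We take $F$ smooth, $m$ and $h$ of class $C^2$ near $0$, the finite values of $m$ bounded, and the same initial value for the scheme as for the limit. The finite difference and Galerkin schemes of \cite{HM12} are covered, including their sharp cut-offs. We do not treat multiplicative noise, and Theorem~\ref{thm:clt} concerns space-time averages only.
\end{remark}

\subsection{Structure of the article}

We subtract the linear solution as in \cite{DPD03} and expand $F$ and $G$ in Fourier series, a device used for interface models in \cite{HX19}. The equation then involves only Young products with the fields $e^{\ii\ell\cdot X}$ and $e^{\ii\ell\cdot X}\dx X$. These fields are estimated in Section~\ref{sec:wick} by Meyer's inequality, in the spirit of \cite{FG19}, and the equation is solved in Section~\ref{sec:wp}. Young's condition fails for errors beyond order $\eps$. There we use a paracontrolled expansion \cite{GIP15}, whose resonant terms are evaluated in Section~\ref{sec:res}. Section~\ref{sec:corr} identifies the term of order $\eps$, and Section~\ref{sec:proofs} proves the theorems. The appendices contain bounds on distributions and kernels.

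\subsection{Spaces, norms and notation}

For $z=(t,x)$ let $|z|=|t|^{1/2}+|x|$. Let $\delta_j$, $j\ge0$, be smooth Littlewood--Paley blocks on $\R\times\T$ for the parabolic frequency $(\omega^2+k^4)^{1/4}$, and let $\tilde\delta_j=\sum_{|j'-j|\le1}\delta_{j'}$. From now on $\CC^\alpha$ is the space with norm $\|f\|_\alpha=\sup_j2^{\alpha j}\|\delta_jf\|_\infty$. We use Bony's decomposition $ff'=f\prec f'+f\circ f'+f\succ f'$, where $f\circ f'=\sum_j\tilde\delta_jf\,\delta_jf'$. For $f\in\CC^\alpha$ with $\alpha\ne0$ and $f'\in\CC^\beta$, one has $f\prec f'\in\CC^{\beta+(\alpha\wedge0)}$, and $f\circ f'\in\CC^{\alpha+\beta}$ if $\alpha+\beta>0$. The proofs in \cite[Ch.~2]{BCD11} apply to parabolic scaling. The indicator of the time interval $[0,T]$ is denoted by $\one$.

We write $\|\cdot\|_{L^p}$ for the norm of $L^p(\Omega)$, with $p\ge2$ arbitrary. Let $\BB_j$ be the set of functions $\varphi$ such that, for some $z_0$,
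\[
|\dx^r\varphi(z)|\le2^{(3+r)j}(1+2^j|z-z_0|)^{-10},\qquad r=0,1,2 .
\]
No regularity in time is required. For a random distribution put $[f]_j=\sup_{\varphi\in\BB_j}\|\langle f,\varphi\rangle\|_{L^p}$.

In a bound at scale $2^{-j}$, the notation $A\lesssim B$ means that $A\le C_\kappa(2^j/\eps)^\kappa B$ for every $\kappa>0$. A quantity is \emph{rapidly small} if it is bounded by every power of $\eps2^{-j}$. If no scale is present, take $j=0$. We write
\[
f=\OO_\alpha(\eps^\sigma)
\]
if for every $\kappa>0$ there is a finite random variable $\mathfrak C$, independent of $\eps$, such that $\|f\|_{\alpha-\kappa}\le\mathfrak C\eps^{\sigma-\kappa}$ outside an event of rapidly small probability. We write $\OO^*_\alpha(\eps^\sigma)$ if this holds with $\|\delta_jf\|_\infty$ replaced by $\sup_{t}\|\delta_jf\|_{L^4([t,t+1];L^\infty(\T))}$.

Throughout, $N$ is an integer in $[\eps^{-1},2\eps^{-2}]$, and all bounds are uniform in $N$. A dot denotes the difference between an object for the scheme and its limit, as in $\dot X=X_\eps-X$. It is never a time derivative.

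Until the end of Section~\ref{sec:corr}, $F$ and $G$ are periodic, with Fourier series $F(u)=\sum_\ell F_\ell e^{\ii\ell\cdot u}$ and $G(u)=\sum_\ell G_\ell e^{\ii\ell\cdot u}$. Constants may grow polynomially in $\ell$, since they are always summed against rapidly decaying coefficients.

\section{Elements of Wick calculus}\label{sec:wick}

\subsection{Gaussian fields}

Put $Z=\dx X$, $Z_\eps=D_\eps X_\eps$ and $\ddot Z=\dot Z-\eps\cc P_N\dx^2X$. The centred part of each Gaussian field $\zeta$ below has Fourier coefficients $\int_0^t\mathsf q(t-t',k)\,d\hat W(t',k)$. We say that $\zeta$ has \emph{profile} $s$ if two conditions hold. First, $\mathsf q(t,0)=0$ and $|\mathsf q(t,k)|\le C|k|s(k)e^{-ck^2t}$. Second, the spatial dyadic block of $\E\zeta(t)$ at frequency $2^j$ is bounded by $C_\kappa2^{(1/2+\kappa)j}s_je^{-c4^jt}$, where $s_j=\sup_{|k|\sim2^j}s(k)$. By Lemma~\ref{lem:kernels} we have the following profiles:
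\[
\begin{array}{c|cccc}
\zeta&Z,\ Z_\eps,\ \dx X_\eps&P_N\dx^2X&\dot X&\ddot Z\\\hline
s(k)&1&|k|\wedge N&(\eps|k|\wedge1)^2/|k|&\eps|k|\,(\eps|k|\wedge1)
\end{array}
\]
Apart from their common zero mode, $X$ and $X_\eps$ have profile $1/|k|$. In particular $\|\dot X(z)\|_{L^p}\lesssim\eps^{1/2}$.

We write $\Eb$ for expectations computed with the stationary versions of these fields, the zero mode being omitted. Covariance matrices are multiples of the identity and are identified with scalars.

Let $\DD$ be the Malliavin derivative, with values in $\mathfrak H=L^2(\R\times\T;\R^n)$, and let $\DD^*$ be its adjoint. For a random function $b$ put $\tn{b(z)}=\sum_{r\le2}\|\DD^rb(z)\|_{L^p(\Omega;\mathfrak H^{\otimes r})}$, and define
\[
\langle b\diamond\zeta,\varphi\rangle=\DD^*\!\int\varphi\,b\,\DD\zeta\,dz,\qquad
\langle b\diamond\zeta\diamond\zeta',\varphi\rangle=(\DD^*)^2\!\int\varphi\,b\,\DD\zeta\otimes\DD\zeta'\,dz .
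\]
These products depend only on the centred parts of $\zeta$ and $\zeta'$.

\begin{lemma}\label{lem:wick}
Let $\zeta,\zeta'$ have profiles $s,s'$, and put $\mathfrak m(k)=\sum_{k_1+k_2=k}s(k_1)^2s'(k_2)^2/(k_1^2+k_2^2)$, with $k_1,k_2\neq0$. Then
\begin{align}
\|\langle b\diamond\zeta,\varphi\rangle\|_{L^p}&\le C\min\Big\{\sup_k\frac{s(k)}{|k|}\,\big\|\varphi\tn b\big\|_{L^2_{t,x}},\ \sup_ks(k)\,\big\|\varphi\tn b\big\|_{L^1_tL^2_x}\Big\},\label{eq:w1}\\
\|\langle b\diamond\zeta\diamond\zeta',\varphi\rangle\|_{L^p}&\le C\sup_k\mathfrak m(k)^{1/2}\,\big\|\varphi\tn b\big\|_{L^2_{t,x}}.\label{eq:w2}
\end{align}
If $\tn{b(z)}\le B_0$ and $\tn{b(t,x)-b(t,x')}\le B_1|x-x'|^\nu$ for some $\nu\in(0,1]$, then
\begin{equation}\label{eq:w3}
[b\diamond\zeta]_j\le CB_0\Big(\sum_{|k|\le2^j}s(k)^2\Big)^{1/2}+C2^{3j/2}\sum_{j'\ge j}\frac{s_{j'}}{2^{j'}}\big(B_02^{j-j'}+B_12^{-\nu j'}\big).
\end{equation}
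Only one spatial derivative of the test function is used here. For test functions supported in a time interval of length $\tau$, the last sum gains a factor $2^j\sqrt\tau$.
\end{lemma}

\begin{proof}
Meyer's inequality \cite[Prop.~1.5.7]{Nua06} says that $\DD^*$ is bounded from $\mathbb D^{r,p}(\mathfrak H)$ to $\mathbb D^{r-1,p}$, also for Hilbert-valued integrands. So it suffices to bound $\int f\otimes\DD\zeta\,dz$ and $\int f\otimes\DD\zeta\otimes\DD\zeta'\,dz$ for $f=\varphi\,\DD^rb$, $r\le2$. Let $\hat f_k(t)$ be the spatial Fourier coefficients of $f$. Young's inequality in time gives
\[
\Big\|\int f\otimes\DD\zeta\,dz\Big\|^2\le C\sum_ks(k)^2\min\big\{\|\hat f_k\|_{L^1_t}^2,\ k^{-2}\|\hat f_k\|^2_{L^2_t}\big\}.
\]
The $k$-th Fourier coefficient of the product of the covariances of $\zeta$ and $\zeta'$ is at most a constant times $\sum_{k_1+k_2=k}s(k_1)^2s'(k_2)^2e^{-c(k_1^2+k_2^2)|t-t'|}$. Schur's test therefore gives
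\begin{equation}\label{eq:schur}
\Big\|\int f\otimes\DD\zeta\otimes\DD\zeta'\,dz\Big\|^2\le C\sum_k\mathfrak m(k)\|\hat f_k\|^2_{L^2_t}.
\end{equation}
Minkowski's inequality yields \eqref{eq:w1} and \eqref{eq:w2}. For \eqref{eq:w3}, use $\|\hat f_k\|_{L^1_t}\le C\|f\|_{L^1_{t,x}}$ when $|k|\le2^j$. For higher modes use
\[
\sum_{2^{j'}\le|k|<2^{j'+1}}\|\hat f_k\|_{L^2_t}^2\le C\|f(\cdot,\cdot+2^{-j'})-f\|^2_{L^2_{t,x}}.
\]
The factor $2^{3j/2}$ is the $L^2$ norm of the bump in the definition of $\BB_j$, which explains the last assertion.
\end{proof}

The lemma also holds for stationary fields. If $\nu$ can be taken arbitrarily close to $\frac12$, then summing the series gives
\begin{align}
[b\diamond\zeta]_j&\lesssim2^{\sigma j}\big(B_02^{j/2}+B_1\big)&&\text{if }s(k)=|k|^\sigma,\ \sigma\in[0,1],\label{eq:ca}\\
[b\diamond\ddot Z]_j&\lesssim B_02^{j/2}(\eps2^j)^2+B_1\eps^{3/2}2^{3j/2}&&\text{if }2^j\le1/\eps,\label{eq:cb}\\
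[b\diamond\dot X\diamond Z_\eps]_j&\lesssim B_0\eps^{3/2}2^{3j/2}.\label{eq:cc}
\end{align}
The last bound uses $\sum_{k\neq0}(\eps|k|\wedge1)^4k^{-4}\le C\eps^3$.

\subsection{The driving fields}

For $\theta\in[0,1]$ let $X^\theta=X+\theta\dot X$ and $\varsigma_\theta=\Eb[(X^\theta)^2-X^2]=O(\eps)$. Set
\[
E^{[\theta]}_\ell=\one\exp\big(\ii\ell\cdot X^\theta+\tfrac12|\ell|^2\varsigma_\theta\big),\qquad E_\ell=E_\ell^{[0]},\qquad E^\eps_\ell=E^{[1]}_\ell .
\]
For $|\ell|>\eps^{-1/2}$ we omit the normalising factor. These $\ell$ make a rapidly small contribution to every sum below, and we disregard them. Thus $E^{[\theta]}_\ell$ is a weight with $B_0,B_1\le C$ for every $\nu<\frac12$. We often drop the index $\ell$.

For $E=E^{[\theta]}_\ell$ we define products that are renormalised with the stationary constants. With $\zeta^\ell=\zeta-\ii\ell\,\Eb[X^\theta\zeta]$, these are
\[
\wick{E\zeta}=E\zeta^\ell,\qquad\wick{E\zeta\zeta'}=E\big(\zeta^\ell\otimes\zeta'^\ell-\Eb[\zeta\zeta']\big).
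\]
Put $\gamma_{\zeta\zeta'}(t)=\operatorname{Cov}(\zeta(z),\zeta'(z))-\Eb[\zeta\zeta']$, so that $|\gamma_{\zeta\zeta'}(t)|\le C\sum_ks(k)s'(k)e^{-ck^2t}$. Put $\beta_\zeta=\E\zeta+\ii\ell\gamma_{X^\theta\zeta}$. Then
\begin{equation}\label{eq:layer}
\begin{aligned}
\wick{E\zeta}&=E\diamond\zeta+\beta_\zeta E,\\
\wick{E\zeta\zeta'}&=E\diamond\zeta\diamond\zeta'+\beta_\zeta\,E\diamond\zeta'+\beta_{\zeta'}\,E\diamond\zeta+(\beta_\zeta\beta_{\zeta'}+\gamma_{\zeta\zeta'})E .
\end{aligned}
\end{equation}
For distribution-valued fields we take \eqref{eq:layer} as the definition. Algebraic identities extend to such fields by truncating the Fourier modes and using Lemma~\ref{lem:wick}. We call the terms containing $\beta$ or $\gamma$ the \emph{layer terms}. Now set
\[
\Xi=\wick{EZ},\qquad\Xi^\eps=\wick{E^\eps Z_\eps},\qquad\Upsilon=\wick{E\,P_N\dx^2X},\qquad\ddot\Xi=\dot\Xi-\eps\cc\Upsilon .
\]
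The constants are $\Eb[XZ]=0$, $\Eb[X_\eps Z_\eps]=-\Lambda_\eps$ and $\Eb[XP_N\dx^2X]=-N/2\pi$. Differentiation in $\theta$ gives
\begin{equation}\label{eq:theta}
\dot E=\ii\ell\cdot\int_0^1\wick{E^{[\theta]}\dot X}\,d\theta,\qquad
\ddot\Xi=\wick{E\ddot Z}+\ii\ell\cdot\int_0^1\wick{E^{[\theta]}\dot XZ_\eps}\,d\theta .
\end{equation}
Note also that $\dx E=\ii\ell\cdot\Xi$ and $\dx E^\eps=\ii\ell\cdot\wick{E^\eps\dx X_\eps}$.

\begin{proposition}\label{prop:size}
For all $j$,
\[
[\Xi]_j+[\Xi^\eps]_j+[\dx E^\eps]_j\lesssim2^{j/2},\qquad[\Upsilon]_j\lesssim2^{j/2}(2^j\wedge N),\qquad[\dot E]_j+2^{-j}[\dx\dot E]_j\lesssim\eps^22^{3j/2}.
\]
For $2^j\le1/\eps$,
\[
[\ddot\Xi]_j\lesssim2^{j/2}(\eps2^j)^2+\eps^{3/2}2^{3j/2},
\]
and the layer terms of $\ddot\Xi$ are bounded by the first summand alone.
\end{proposition}

\begin{proof}
The Wick products in \eqref{eq:layer} and \eqref{eq:theta} are covered by \eqref{eq:ca}--\eqref{eq:cc}, because the profile of $\dot X$ is at most $\eps^2|k|$.

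For the layer terms, note that $\int\one|\varphi|e^{-c4^{j'}t}\le C(1\wedge4^{j-j'})$ for $\varphi\in\BB_j$. For $j'>j$, pairing a spatial block of frequency $2^{j'}$ with $\varphi E$ gains the factor $2^{j-j'}+2^{-(1/2-\kappa)j'}$. Hence
\[
[\beta_\zeta E]_j\lesssim2^{j/2}\sum_{j'}2^{\kappa j'}s_{j'}(1\wedge4^{j-j'}),
\]
which is as required for each of our profiles.

It remains to treat the layer terms of $\wick{E^{[\theta]}\dot XZ_\eps}$. Up to arbitrarily small losses in the exponents, $|\beta_{Z_\eps}|\le t^{-1/4}$ and $|\beta_{\dot X}|\le\eps^{1/2}\wedge\eps^2t^{-3/4}$. Also $|\beta_{\dot X}\beta_{Z_\eps}|+|\gamma_{\dot XZ_\eps}|\lesssim(\eps^2/t)^{1-\kappa}$, whose integral against $|\varphi|$ is $\lesssim(\eps2^j)^2$. The first bound in \eqref{eq:w1} gives $[\beta_{Z_\eps}E\diamond\dot X]_j\lesssim\eps^22^{3j/2}2^{j/2}$. The second gives $[\beta_{\dot X}E\diamond Z_\eps]_j\lesssim2^{j/2}\eps^22^{3j/2}$.
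\end{proof}

Let $j_0$ be the largest integer with $2^{j_0}\le\eps^{-1/3}$. Split $\ddot\Xi=\ddot\Xi^<+\ddot\Xi^>$, where $\ddot\Xi^<=\sum_{j\le j_0}\delta_j\ddot\Xi$, and split $\ddot Z$ in the same way. Put
\[
\varpi_0(j)=1,\qquad\varpi_1(j)=(\eps2^j\wedge1)^{4/5},\qquad\varpi_2(j)=(\eps2^j)^{8/5}\wedge\eps2^j .
\]
Then $\varpi_1^2\le\varpi_2$, and the choice of $j_0$ ensures that
\begin{equation}\label{eq:j0}
\eps^{3/2}2^{j}\le C\varpi_2(j)\,2^{-3j/10}\qquad\text{if $j\ge j_0-1$ and $2^j\le1/\eps$}.
\end{equation}

\begin{definition}
The \emph{basic fields}, their \emph{degrees} and their \emph{Gaussian parts} are as follows.
\[
\begin{array}{c|cc|cc|cc}
\text{degree }d&\multicolumn{2}{c|}{0}&\multicolumn{2}{c|}{1}&\multicolumn{2}{c}{2}\\\hline
\Theta&\Xi&\dx E&\dot\Xi&\dx\dot E&\ddot\Xi^>&\dx\dot E\\
\zeta&Z&\ii\ell\cdot Z&\dot Z&\ii\ell\cdot\dx\dot X&\ddot Z^>&\ii\ell\cdot\dx\dot X
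\end{array}
\]
\end{definition}

By Proposition~\ref{prop:size} and \eqref{eq:j0}, a basic field of degree $d$ satisfies $\|\delta_j\Theta(z)\|_{L^p}\lesssim2^{j/2}\varpi_d(j)$. For $2^j>1/\eps$ this is just the triangle inequality. Using Lemma~\ref{lem:kolm}, and the bound $\|\dot E(z)\|_{L^p}\lesssim\eps^{1/2}$ at those scales, we get
\begin{equation}\label{eq:orders}
\Theta=\OO_{-\frac12-\frac{4d}5}(\eps^{4d/5}),\qquad\dot E=\OO_{-\frac3{10}}(\eps^{4/5}),\qquad\dot E=\OO_{-\frac{11}{10}}(\eps^{8/5}).
\end{equation}
By interpolation, $\dot\Xi$ tends to zero at a power rate in $\CC^{-1/2-\kappa}$. So does $\dot X$ in the H\"older norm of exponent $\frac12-\kappa$ on $(0,T]\times\T$. Outside an event of rapidly small probability, these norms of $\Xi^\eps$ and $X_\eps$ are therefore bounded by a random variable independent of $\eps$.

\section{Definition and well-posedness of the solutions}\label{sec:wp}

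Let $K_\eps$ be the space-time multiplier $(\ii\omega+k^2m(\eps k))^{-1}$ on the modes $k\neq0$. On the zero mode let it act by convolution with $1_{t>0}\chi(t)$, where $\chi\in C_c^\infty$ equals $1$ on $[-T,T]$. Define $K$ in the same way with $m=1$. For a forcing supported in $t\ge0$, these operators give the Duhamel integrals up to time $T$. Let $g_\eps$ be the multiplier $g(\eps k)$, so that $D_\eps=\dx g_\eps$, and put
\[
\KK_\eps=(K_\eps,g_\eps K_\eps),\qquad\KK=(K,K),\qquad\ddot\KK=\dot\KK-\eps\cc\,(0,P_N\dx K).
\]
We give the components of $\KK$ and $\KK_\eps$ degree $0$, those of $\dot\KK$ degree $1$, and those of $\ddot\KK$ degree $2$. By Lemma~\ref{lem:kernels}, a kernel of degree $d$ gains $2-\frac{4d}5-\kappa$ derivatives, with norm at most $C\eps^{4d/5}$.

For a pair $\vv=(v,\tilde v)$ set
\[
\NN(\vv)=\sum_\ell e^{\ii\ell\cdot v}\Big(G_\ell\Xi_\ell+(\bar F_\ell+G_\ell\dx\tilde v)E_\ell\Big).
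\]
Define $\NN_\eps$ in the same way from $\Xi^\eps$, $E^\eps$ and the coefficients
\begin{equation}\label{eq:coef}
G^\eps_\ell=e^{-|\ell|^2\varsigma_1/2}G_\ell,\qquad F^\eps_\ell=e^{-|\ell|^2\varsigma_1/2}(F-\Lambda_\eps\dive G)_\ell .
\end{equation}
These differ from $G_\ell$ and $\bar F_\ell$ by $O(\eps)$. Then $u_\eps=X_\eps+v_\eps$ solves \eqref{eq:scheme} precisely when $\vv_\eps=(v_\eps,g_\eps v_\eps)$ solves the first of the equations
\begin{equation}\label{eq:fp}
\vv_\eps=\KK_\eps\NN_\eps(\vv_\eps),\qquad\vv=\KK\NN(\vv).
\end{equation}
Let $\LL$ and $\LL_\eps$ be the derivatives of $\NN$ and $\NN_\eps$, both taken at the solution $\vv=(v,v)$ of the second equation. Put
\[
\mathfrak n=\NN(\vv),\qquad\rho=\NN_\eps(\vv)-\NN(\vv),\qquad\YY=(Y,\tilde Y)=\KK_\eps\rho+\dot\KK\mathfrak n .
\]

\begin{proposition}\label{prop:wp}
The equations \eqref{eq:fp} have unique solutions. For $\alpha\in(\frac12,\frac32)$, outside an event of rapidly small probability, they are bounded in $\CC^\alpha$ by a random variable independent of $\eps$. The operator $\JJ=(1-\KK\LL)^{-1}$ is bounded on $\CC^\alpha$. With $\GG=\JJ\KK$, we have
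\begin{equation}\label{eq:first}
\dot\vv=\OO_{\frac7{10}}(\eps^{4/5}),\qquad\dot\vv=\JJ\YY+\GG\dot\LL\YY+\OO_{\frac7{10}}(\eps^{8/5}).
\end{equation}
\end{proposition}

\begin{proof}
By the product rule and Lemma~\ref{lem:ind}, the maps $\NN$ and $\NN_\eps$ are smooth from $\CC^\alpha$ to $\CC^{-1/2-\kappa}$. Their derivatives are bounded on bounded sets, uniformly in $\eps$ in the stated sense. They are local in time, and their values are supported in $[0,T]$. Bounding $\dx\tilde v$ in the supremum norm shows that $\|\NN_\eps(\vv)\|_{-1/2-\kappa}\le\mathfrak C(1+\|\vv\|_{5/4})$. For a time interval $I$, Lemma~\ref{lem:ind} gives
\[
\|\KK_\eps(1_If)\|_{5/4}\le C|I|^{1/10}\|f\|_{-1/2-\kappa}.
\]
A contraction on successive short intervals now gives existence and uniqueness, and the linear growth gives the bound up to time $T$. The same iteration solves $f=\LL\YY'+\LL\KK f$ for any $\YY'\in\CC^\alpha$, and $\JJ\YY'=\YY'+\KK f$. It applies equally with $\KK_\eps$ in place of $\KK$ and an average of derivatives of $\NN_\eps$ in place of $\LL$.

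By \eqref{eq:orders} we have $\rho=\OO_{-13/10}(\eps^{4/5})$, and hence $\YY=\OO_{7/10}(\eps^{4/5})$. Since
\[
\dot\vv=\YY+\KK_\eps\big(\NN_\eps(\vv_\eps)-\NN_\eps(\vv)\big),
\]
the first claim in \eqref{eq:first} follows. The bracket equals $\LL_\eps\dot\vv+Q$ with $Q=\OO_{-1/2}(\eps^{8/5})$. So $\mathbf U=\dot\vv-\YY$ is $\OO_{3/2}(\eps^{4/5})$, and
\[
(1-\KK\LL)\mathbf U=\KK\LL_\eps\YY+\big(\KK\dot\LL\mathbf U+\dot\KK\LL_\eps\dot\vv+\KK_\eps Q\big).
\]
By \eqref{eq:orders}, $\dot\LL\mathbf U=\OO_{-13/10}(\eps^{8/5})$. The three terms in the last bracket are thus $\OO_{7/10}(\eps^{8/5})$. Finally, $\YY+\GG\LL\YY=\JJ\YY$.
\end{proof}

By the \emph{Galerkin scheme} we mean the scheme with $m=h=1$ on $[-1,1]$, $m=\infty$ elsewhere, $g\in C_c^\infty$ even and equal to $1$ on $[-1,1]$, and reaction term $\bar F$. It has $\Lambda=\Lambda_\eps=\cc=0$ and $X_\eps=P_{1/\eps}X$. By \cite[Thm~1.5]{HMW14} its solutions converge to $\bar u$ uniformly in probability, up to stopping times that tend to the blow-up time. By \eqref{eq:first} they converge to $X+v$. Hence $\bar u=X+v$.

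The convergence of its driving fields also gives, for smooth periodic $H$,
\[
\lim_{L\to\infty}\one H(P_L\bar u)\dx P_L\bar u=\sum_\ell e^{\ii\ell\cdot v}H_\ell(\Xi_\ell+E_\ell\dx v).
\]
Therefore, for a forcing supported in $[0,T]$, each of the two equal components of $\GG$ is the solution operator of \eqref{eq:lin}. From now on we write $e_\ell=e^{\ii\ell\cdot v}$ and $A_\ell=e_\ell G_\ell$. Both are $\OO_{3/2}(1)$.

\section{Estimates on resonant products}\label{sec:res}

\begin{proposition}\label{prop:res}
Let $\Theta,\Theta'$ be components of basic fields with indices $\ell,\ell'$, degrees $d,d'$ and Gaussian parts $\zeta,\zeta'$. Let $M$ be a kernel of degree $d''$, and assume $d+d'+d''=2$. Then for every $A=\OO_{3/2}(1)$, whatever its dependence on the noise,
\[
\Theta\circ M(A\prec\Theta')=\Eb[\zeta\,M\zeta']\,A\,E_{\ell+\ell'}+\OO_{-1}(\eps^{8/5}).
\]
\end{proposition}

The kernels of sharp cut-offs decay too slowly for the usual commutator estimate between $M$ and $A$. We avoid it by estimating the product of $\Theta$ with each fixed translate of $\Theta'$.

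\begin{proof}
\emph{Step 1: reduction to one scale.} Put $\Theta_j=\tilde\delta_j\Theta$ and $\Theta'_j=\delta_j\Theta'$, and define $\zeta_j,\zeta_j'$ likewise. Let $M_j$ be the kernel of $\tilde\delta_jM$. Since $A$ is Lipschitz for $|\cdot|$, the difference $\delta_j(A\prec\Theta')-A\Theta_j'$ is bounded by $C2^{-j}\|A\|_{5/4}$ times the neighbouring blocks of $\Theta'$. By \eqref{eq:orders}, the total contribution of these differences is of order $\sum_j4^{-j}(\eps2^j)^{8/5}$, which is admissible. We are left with the sum over $j$ of
\[
T_j(z)=\int M_j(y)A(z-y)\,\Theta_j(z)\Theta_j'(z-y)\,dy .
\]
Let $C_j(y)=\Eb[\zeta_j(z)\zeta'_j(z-y)]$ and $c_j=\int M_jC_j$, so that $\sum_jc_j=\Eb[\zeta M\zeta']$. Put $R=2^{3j/5}$. We shall show that
\begin{equation}\label{eq:Tj}
\|T_j-c_jAE_{\ell+\ell'}\|_{-1-\kappa}\le\|A\|_{5/4}\,\mathfrak Y_j,\qquad
\|\mathfrak Y_j\|_{L^p}\lesssim2^{-j}\big(\varpi_2R^{-1}+\eps^2R^{3/2}\big).
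\end{equation}
These bounds add up to $\eps^{8/5}$, up to an arbitrarily small loss.

If $\Theta=\ddot\Xi^>$, only $j\ge j_0-1$ contribute. We then regard $\Theta_j(z)$ as $\ddot\Xi$ tested against a multiple of an element of $\BB_j$, and similarly for $\Theta'$.

\emph{Step 2: splitting the modes.} Let $\tau=R^{-2}(2^j/\eps)^\kappa$. A superscript $-$ indicates that an object is built from the modes $|k|\le R$ of $X$ and $X_\eps$. A superscript $+$ indicates that it is built from the modes $|k|>R$, with the initial value dropped and the stochastic integrals taken over $[t-\tau,t]$. The normalising constants are split accordingly. The $+$ objects are stationary, independent of the $-$ objects, and have no layer terms. For $t\ge\tau$ the modification changes the weights and profiles in Lemma~\ref{lem:wick} by rapidly small amounts. We ignore such errors, and so may also truncate $M_j$ and the kernels of the blocks to $|t|\le\tau$.

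The weight $E^+-1$ has $B_0\lesssim R^{-1/2}$ and $B_1\le C$. We claim that
\begin{equation}\label{eq:plus}
[\Theta^+]_j\lesssim2^{j/2}\varpi_d,\qquad[\Theta^+-\zeta^+]_j\lesssim2^{j/2}\varpi_dR^{-1/2}.
\end{equation}
For $\Xi$ and $\dx E$ this is \eqref{eq:ca}. Suppose next that $2^j\le1/\eps$. For $\dx\dot E$ use \eqref{eq:theta} and \eqref{eq:ca}. For $\ddot\Xi$ use \eqref{eq:theta}, \eqref{eq:cb}, \eqref{eq:cc} and \eqref{eq:j0}. For $\dot\Xi=\ddot\Xi+\eps\cc\Upsilon$ use the same estimates, with $\eps^{1/2}\le R^{-1/2}$ in place of \eqref{eq:j0}. If $2^j>1/\eps$, apply \eqref{eq:ca} to each term of the difference separately.

\emph{Step 3: extracting the low modes.} We claim that for $t\in[2\tau,T-\tau]$,
\begin{equation}\label{eq:factor}
\|\Theta_j(z)-E^-_\ell(z)\Theta_j^+(z)\|_{L^p}\lesssim2^{j/2}\big(\varpi_dR^{-1}+1_{d\ge1}\,\eps^2R^{3/2}\big).
\end{equation}
We have $\Xi=E^-\Xi^++\Xi^-E^+$. Put $\hat\Xi=\Xi$ if $d=1$ and $\hat\Xi=\Xi+\eps\cc\Upsilon$ if $d=2$. Then
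\begin{equation}\label{eq:four}
\Xi^\eps-\hat\Xi=E^-(\Xi^\eps-\hat\Xi)^++\dot E^-\,\Xi^{\eps,+}+(\Xi^\eps-\hat\Xi)^-E^{\eps,+}+\hat\Xi^-\dot E^+ .
\end{equation}
The field $\dx\dot E$ is $\ii\ell\,\cdot$ applied to this identity, with $D_\eps$ replaced by $\dx$ and $\cc$ by $0$.

The low-mode fields are functions. The profiles and Kolmogorov's criterion give the following bounds, uniformly in $z,z'$, with random constants whose moments are $\lesssim1$:
\begin{gather*}
|E^-(z)-E^-(z')|\lesssim R^{1/2}|z-z'|^{1-\kappa},\qquad|\dx E^-|\lesssim R^{1/2},\qquad|\dot E^-|\lesssim\eps^2R^{3/2},\\
|\Xi^-(z)-\Xi^-(z')|\lesssim R^{3/2}|z-z'|^{1-\kappa},\qquad|\Xi^-|\lesssim R^{1/2}.
\end{gather*}
In the supremum bounds each further spatial derivative costs a factor $R$. The fields $\Xi^{\eps,-}$ and $R^{-1}\Upsilon^-$ obey the same bounds as $\Xi^-$. If $R\le1/\eps$, then also $|(\Xi^\eps-\hat\Xi)^-|\lesssim(\eps R)^dR^{1/2}$.

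We condition on the low modes and absorb them into the test function. By \eqref{eq:plus}, freezing $E^-$ at $z$ in the first term of \eqref{eq:four} costs $R^{1/2}2^{-j}\cdot2^{j/2}\varpi_d$. This is admissible since $R^{1/2}2^{-j}\le R^{-1}$, and the same applies to $E^-\Xi^+$. The second term contributes $\eps^2R^{3/2}2^{j/2}$. For $2^j\le1/\eps$, the third and fourth terms contribute $(\eps R)^dR^{1/2}$ and $R^{1/2}\eps^22^{3j/2}$. Both are admissible, since $(R/2^j)^{3/2}=R^{-1}$.

For $d=0$, and for $2^j>1/\eps$, we instead bound $\Xi^-E^+$, $\Xi^{\eps,-}E^{\eps,+}$ and $R^{-1}\Upsilon^-E^+$ separately. Freeze the low factor at $z$ and use the H\"older regularity of the high factor. Each block is then $\lesssim R^{1/2}2^{-j/2}+R^{3/2}2^{-j}\lesssim2^{j/2}R^{-1}$. This proves \eqref{eq:factor}.

\emph{Step 4: the product at a fixed shift.} Fix $y$ with time coordinate at most $\tau$ in modulus, and put $S(z)=\Theta_j^+(z)\Theta_j'^+(z-y)$. The field $\Theta^+$ is centred. Its projection onto the first Wiener chaos is $(\E E^+_\ell)\zeta^+$, and $\E E^+_\ell=1+O(R^{-1})$. By \eqref{eq:plus}, the higher chaoses of $\Theta^+_j$ have norm $\lesssim2^{j/2}\varpi_dR^{-1/2}$. By Lemma~\ref{lem:kernels}, the modes $|k|\le R$ contribute at most $C\varpi_d\varpi_{d'}R^34^{-j}$ to $C_j$. Orthogonality of the chaoses therefore gives
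\[
|\E S-C_j(y)|\lesssim2^j\varpi_d\varpi_{d'}R^{-1}.
\]

The field $S$ has range of dependence $O(\tau)$ in time. Cut time into intervals of length $\tau$, group them into finitely many independent families, and apply the Marcinkiewicz--Zygmund inequality. For deterministic $\phi$ this gives
\begin{equation}\label{eq:MZ}
\|\langle S-\E S,\phi\rangle\|_{L^p}\le C\sqrt\tau\,\|\phi\|_{L^2_tL^1_x}\,\|S(z)\|_{L^p}.
\end{equation}
By independence, $\phi$ may contain the bounded factor $E^-_\ell(z)E^-_{\ell'}(z-y)$. Note that $\sqrt\tau\lesssim R^{-1}$, and that $\|\varphi\|_{L^2_tL^1_x}\le C2^{j'}$ for $\varphi\in\BB_{j'}$.

Let $J=[3\tau,T-3\tau]$, which may be empty, and put
\[
B_y(z)=\Theta_j(z)\Theta'_j(z-y)-1_J(t)\,C_j(y)E^-_\ell(z)E^-_{\ell'}(z-y).
\]
Outside $J$, the field $B_y$ is rapidly small and rapidly decaying, except on a set of times of length $O(\tau)$. On that set we use the size of $\Theta_j\Theta'_j$ and gain $2^{j'}\sqrt\tau$ from the test function. On $J$ we use \eqref{eq:factor} and the two estimates for $S$. Lemma~\ref{lem:kolm} then gives, uniformly in $y$,
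\[
\big\|\,\|B_y\|_{-1-\kappa}\big\|_{L^p}\lesssim2^j\big(\varpi_d\varpi_{d'}R^{-1}+1_{d+d'\ge1}\,\eps^2R^{3/2}\big).
\]

\emph{Step 5: integration in $y$.} Multiplication by $A(\cdot-y)$ is bounded on $\CC^{-1-\kappa}$, and $\int|M_j|\lesssim4^{-j}\varpi_{d''}$. If $d+d'\ge1$, then $\varpi_{d''}\le1$. So the contribution of $B_y$ to $T_j$ satisfies \eqref{eq:Tj}.

In the remaining integral we replace $(AE^-_{\ell'})(z-y)$ by its value at $z$. By Lemma~\ref{lem:kernels}, the product $M_jC_j$ decays quadratically in space. The cost is therefore $R^{1/2}\int|M_jC_j||y|^{1-\kappa}dy\lesssim R^{1/2}4^{-j}\varpi_2$, which is admissible. We arrive at $c_jA\,1_JE^-_{\ell+\ell'}$, with $|c_j|\lesssim2^{-j}\varpi_2$.

Finally, on $J$ we have $E-E^-=E^-(E^+-\E E^+)+O(R^{-1})$. Apply \eqref{eq:MZ} to $E^+$, and treat the complement of $J$ as in Step 4. This shows that $E_{\ell+\ell'}-1_JE^-_{\ell+\ell'}$ has $\CC^{-1-\kappa}$ norm $\lesssim R^{-1}$ in $L^p$, and \eqref{eq:Tj} follows.
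\end{proof}

\begin{definition}
An $\R^n$-valued field $U$ is \emph{controlled of degree $d$} if $U=\OO_{3/2-4d/5}(\eps^{4d/5})$ and
\[
U=\sum_{(M,\Theta')}\sum_{\ell'}M(A_{\ell'}\prec\Theta'_{\ell'})+\OO^*_{\frac94-\frac{4d}5}(\eps^{4d/5}).
\]
The first sum runs over finitely many pairs with $\Theta'\in\{\Xi,\dot\Xi,\ddot\Xi^>\}$ whose degrees add up to $d$. The Gaussian part of $U$ is $\mathsf g(U)=\sum M\zeta'$.
\end{definition}

\begin{corollary}\label{cor:res}
Let $U$ be controlled of degree $d$. Let $\Theta$ be a component of a basic field of degree $2-d$, with index $\ell$ and Gaussian part $\zeta$. Then
\[
\Theta\circ U=E_\ell\,G(\bar u)\,\Eb[\zeta\,\mathsf g(U)]+\OO_{-1}(\eps^{8/5}).
\]
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:res} and use $\sum_{\ell'}A_{\ell'}E_{\ell'}=\one G(\bar u)$. The regularities of $\Theta$ and of the $\OO^*$ term add up to $\frac3{20}>0$. Their resonant product therefore converges in $L^4_tL^\infty_x$, uniformly over unit time intervals. By H\"older's inequality this space embeds into $\CC^{-1/2}$.
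\end{proof}

\section{Convergence of the correction terms}\label{sec:corr}

\begin{proposition}\label{prop:exp}
We have
\[
\dot v=(\Lambda-\Lambda_\eps)\GG[\dive G]+\eps\GG f^{(1)}+\eps\cc\,w_N+\GG\Big[\sum_\ell A_\ell\ddot\Xi^<_\ell\Big]+\OO_{-\frac1{10}}(\eps^{8/5}).
\]
\end{proposition}

\begin{proof}
We write $\simeq$ for equality up to $\OO_{-13/10}(\eps^{8/5})$. This relation is preserved under multiplication by $e_\ell$, and $\GG$ maps such errors to $\OO_{7/10}(\eps^{8/5})$. For fixed $\eps$ and $N$, every product below is a Young product.

\emph{Step 1: the explicit terms.} The integrands defining $\mathsf a,\mathsf b_1,\mathsf b_2$ are bounded. Their variation on $[x,2x]$ is $O(1\wedge x^{-2})$. So their Riemann sums of mesh $\eps$ have error $O(\eps|\log\eps|)$. In particular,
\[
\varsigma_1=\frac1{2\pi}\sum_{k\ge1}\frac1{k^2}\Big(\frac{h^2}m(\eps k)-1\Big)=\eps\mathsf a+O(\eps^2|\log\eps|).
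\]
Expanding \eqref{eq:coef}, we obtain
\[
\rho\simeq\rho_0+\sum_\ell A_\ell\big(\eps\cc\Upsilon_\ell+\ddot\Xi^<_\ell+\ddot\Xi^>_\ell\big)+\sum_\ell e_\ell(\bar F_\ell+G_\ell\dx v)\dot E_\ell,
\]
where $\rho_0=\one\big[(\Lambda-\Lambda_\eps)\dive G+\frac{\eps\mathsf a}2(\Delta_u\bar F+\Delta_uG\,\dx\bar u)\big]$.

Next, $\JJ\YY=\GG\rho+\JJ(\dot\KK\rho+\ddot\KK\mathfrak n)+\eps\cc\JJ(0,P_N\dx v)$. The first component of $\JJ(0,P_N\dx v)$ is $\GG[\one G(\bar u)P_N\dx^2v]$. Added to $\GG[\sum A_\ell\Upsilon_\ell]$, it gives exactly $w_N$. Define
\[
\YY'=(Y',\tilde Y')=\KK\sum_\ell A_\ell\prec\ddot\Xi^>_\ell+\dot\KK\rho+\ddot\KK\mathfrak n=\OO_{-\frac1{10}}(\eps^{8/5}).
\]
Since $\JJ\YY'=\YY'+\GG\LL\YY'$, the second identity in \eqref{eq:first} becomes
\begin{equation}\label{eq:almost}
\dot v=\GG\rho_0+\eps\cc\,w_N+\GG\Big[\sum_\ell A_\ell\ddot\Xi_\ell^<\Big]+\GG I+\OO_{-\frac1{10}}(\eps^{8/5}),
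\end{equation}
where
\[
I=\sum_\ell\big(A_\ell\succ\ddot\Xi_\ell^>+A_\ell\circ\ddot\Xi^>_\ell\big)+\sum_\ell e_\ell(\bar F_\ell+G_\ell\dx v)\dot E_\ell+\LL\YY'+\dot\LL\YY .
\]

\emph{Step 2: reduction of $I$ to resonant products.} By \eqref{eq:orders}, $A_\ell\succ\ddot\Xi^>_\ell\simeq0$. Taylor's formula and $v\in\CC^{3/2-\kappa}$ give
\[
\delta_je_\ell=\ii e_\ell\,\ell\cdot\delta_jv+O\big(2^{-(5/2-\kappa)j}\big),
\]
because for $j\ge1$ the kernel of $\delta_j$ annihilates the leading term $y_x^2(\dx v)^2$ of the squared increment. Since $\frac52>\frac{21}{10}$, it follows that $e_\ell\circ\ddot\Xi^>\simeq\ii e_\ell\,(\ell\cdot v)\circ\ddot\Xi^>$.

The last bound in \eqref{eq:orders} gives $\dot E\simeq0$. It also gives
\[
\dot E\,\dx v\simeq\dot E\circ\dx v=\dx(\dot E\circ v)-\dx\dot E\circ v\simeq-\dx\dot E\circ v .
\]
Now consider
\[
\LL\YY'=\sum_\ell e_\ell\Big[\ii(\ell\cdot Y')\big(G_\ell\Xi_\ell+(\bar F_\ell+G_\ell\dx v)E_\ell\big)+G_\ell E_\ell\dx\tilde Y'\Big].
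\]
By Lemma~\ref{lem:ind}, the product of $\YY'$ with $E_\ell$ or with $E_\ell\dx v$ is $\OO_{-1/10}(\eps^{8/5})$. So the middle term is $\simeq0$, and $E\dx\tilde Y'=\dx(E\tilde Y')-\tilde Y'\dx E\simeq-\tilde Y'\dx E$. The paraproducts of $\YY'$ with $\Xi$ and with $\dx E$ are $\simeq0$.

The same argument applies to $\dot\LL\YY$. The differences of the coefficients contribute $\OO_{-1/2}(\eps^{9/5})$. The product of $\YY$ with $\dot E$ is $\OO_{-3/10}(\eps^{8/5})$. The paraproducts of $\YY$ with fields of degree $1$ are $\OO_{-13/10}(\eps^{8/5})$. Altogether,
\begin{equation}\label{eq:I}
\begin{aligned}
I_i\simeq\sum_\ell e_\ell G_{\ell,ir}\Big\{&\ii\ell_q\big[v_q\circ\ddot\Xi^>_{\ell,r}+Y_q\circ\dot\Xi_{\ell,r}+Y'_q\circ\Xi_{\ell,r}\big]\\
&-\big[v_r\circ\dx\dot E_\ell+\tilde Y_r\circ\dx\dot E_\ell+\tilde Y'_r\circ\dx E_\ell\big]\Big\}.
\end{aligned}
\end{equation}

\emph{Step 3: the constants.} By the product rule, Lemma~\ref{lem:ind} and \eqref{eq:orders},
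\[
\mathfrak n-\sum_\ell A_\ell\prec\Xi_\ell=\OO^*_{1/2}(1),\qquad\rho-\sum_\ell A_\ell\prec\dot\Xi_\ell=\OO_{-1/2}(\eps^{4/5}).
\]
Hence $v$, $\YY$ and $\YY'$ are controlled of degrees $0$, $1$ and $2$. With $Z^1=\eps\cc P_N\dx Z$, their Gaussian parts are
\[
\mathsf g(v)=KZ,\qquad\mathsf g(\YY)=\KK_\eps Z_\eps-\KK Z,\qquad\mathsf g(\YY')=\mathsf g(\YY)-\KK\ddot Z^<-(KZ^1,2KZ^1).
\]
We apply Corollary~\ref{cor:res} to the six products in \eqref{eq:I}. The covariances $\Eb[ZKZ^1]$ and $\Eb[Z^1KZ]$ vanish, since their symbols are odd in $k$. Those involving $\ddot Z^<$ are $\lesssim\sum_{j\le j_0}2^{-j}(\eps2^j)^2\lesssim\eps^{5/3}$. The remaining constants telescope. For the two brackets their sums are
\begin{align*}
\Eb[Z_\eps K_\eps Z_\eps]-\Eb[ZKZ]&=\frac1{4\pi}\sum_{k\ge1}\frac1{k^2}\Big(\frac{|g|^2h^2}{m^2}(\eps k)-1\Big),\\
\Eb[\dx X_\eps\,g_\eps K_\eps Z_\eps]-\Eb[ZKZ]&=\frac1{4\pi}\sum_{k\ge1}\frac1{k^2}\Big(\frac{\operatorname{Re}(g^2)h^2}{m^2}(\eps k)-1\Big).
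\end{align*}
Here we used that the $k$-th modes of $X_\eps$ and $K_\eps X_\eps$ have stationary covariance $h^2/(4k^4m^2)$. By Step 1 the two sums equal $\eps\mathsf b_1$ and $\eps\mathsf b_2$, up to $O(\eps^2|\log\eps|)$. So the first bracket is $\simeq\eps\mathsf b_1G_{qr}(\bar u)E_\ell$, and the second is $\simeq\eps\mathsf b_2\,\ii\ell_qG_{rq}(\bar u)E_\ell$. Summing over $\ell$ gives
\[
I_i\simeq\eps\one\,\partial_qG_{ir}(\mathsf b_1G_{qr}-\mathsf b_2G_{rq}).
\]
Insert this into \eqref{eq:almost}.
\end{proof}

\section{Convergence of the rescaled errors}\label{sec:proofs}

It suffices to prove the theorems for periodic coefficients. Indeed, on the event $\{\sup_{[0,T]\times\T}|\bar u|<R_0\}$, replace $F$ and $G$ by smooth periodic maps that agree with them on the ball of radius $R_0+1$. This changes neither $\bar u$ nor the terms built from it. By \eqref{eq:first}, it changes $u_\eps$ only with probability tending to zero. These events increase to $\Omega_T$ as $R_0\to\infty$.

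\begin{proof}[Proof of Theorem~\ref{thm:main}]
The field $\ddot\Xi^<$ has only the blocks $j\le j_0+1$, and these are $\lesssim\eps^{3/2}2^{3j/2}$. We may thus measure it in $\CC^{-3/2+\kappa}$ at the cost of a small power of $\eps$. Hence $\GG[\sum A_\ell\ddot\Xi_\ell^<]=\OO_{1/2}(\eps^{3/2})$. Similarly, $\Upsilon$ and $P_N\dx^2v$ have norms $\lesssim N^{2\kappa}$ in $\CC^{-3/2+\kappa}$ and $\CC^{-1/2+\kappa}$ respectively. Hence $w_N=\OO_{1/2}(1)$.

Consider the $\OO_{-1/10}(\eps^{8/5})$ term in Proposition~\ref{prop:exp}. Its blocks are $\lesssim\eps^{8/5}2^{j/10}$, which we use for $2^j\le1/\eps$. For $2^j>1/\eps$, every other term in that identity has blocks $\lesssim\eps2^{-j/2}$; for $\dot v$ this follows from \eqref{eq:first}. Summing over $j$, we obtain
\begin{equation}\label{eq:supN}
\big\|\dot v-(\Lambda-\Lambda_\eps)\GG[\dive G]-\eps\GG f^{(1)}-\eps\cc\,w_N\big\|_\infty\le\mathfrak C\eps^{3/2-\kappa}
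\end{equation}
outside an event of rapidly small probability.

Suppose $\cc\ne0$. Apply \eqref{eq:supN} with $\eps=1/N$ and the two cut-offs $N$ and $N'\in[N,2N]$, and subtract. By the Borel--Cantelli lemma, almost surely $\|w_N-w_{N'}\|_\infty\le\mathfrak C'N^{-1/2+\kappa}$ for all large $N$ and all such $N'$. So $w_\infty$ exists, and $w_N$ converges to it at the same rate. Now take $N=\lceil\eps^{-2}\rceil$ in \eqref{eq:supN}. Replacing $w_N$ by $w_\infty$ costs only $O(\eps^{2-2\kappa})$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Take $N=\lceil\eps^{-2}\rceil$ and $L=\eps^{-1/2}$. Let $\mathcal F_L$ be the $\sigma$-field generated by the modes $|k|\le L$ of $W$. We write $o(\eps^{3/2})$ for terms that are of this order in probability.

\emph{Step 1: duality.} Write $\LL(w,w)=\Gamma_0w+\Gamma_1\dx w$. Here $\Gamma_0\in\CC^{-1/2-\kappa}$ and $\Gamma_1=\one G(\bar u)$. The function $\psi=\GG^*\varphi$ solves
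\[
\psi=K^*\big(\varphi+\Gamma_0^\top\psi-\dx(\Gamma_1^\top\psi)\big).
\]
The iteration of Proposition~\ref{prop:wp}, run backwards in time, gives $\psi\in\CC^{3/2-\kappa}$. By Proposition~\ref{prop:exp},
\[
\langle\RR_\eps,\varphi\rangle=\sum_\ell\langle A_\ell^\top\psi,\ddot\Xi^<_\ell\rangle+o(\eps^{3/2}).
\]

Define $v^L$, $A^L_\ell$, $\Gamma_0^L$, $\Gamma_1^L$ from the Galerkin scheme with mesh $1/L$, and let $\psi^L$ solve the corresponding backward equation. These objects are $\mathcal F_L$-measurable. By \eqref{eq:orders} and \eqref{eq:first},
\[
\Gamma_0^L-\Gamma_0=\OO_{-13/10}(L^{-4/5}),\qquad\Gamma_1^L-\Gamma_1=\OO_{-3/10}(L^{-4/5}).
\]
Consequently $A_\ell^L-A_\ell$ and $\psi^L-\psi$ are $\OO_{7/10}(L^{-4/5})$. By Lemma~\ref{lem:kolm}, replacing $A_\ell^\top\psi$ by $(A^L_\ell)^\top\psi^L$ costs
\[
\sum_{j\le j_0+1}L^{-4/5}2^{-7j/10}\eps^{3/2}2^{3j/2}\lesssim\eps^{3/2+2/15}.
\]

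\emph{Step 2: reduction to the second chaos.} Now let $-$ and $+$ refer to the modes $|k|\le L$ and $|k|>L$, and let $\tau=L^{-2}\eps^{-\kappa}$. On $[\tau,T]$ we may take the $+$ fields to be centred and stationary, up to rapidly small errors. Put
\[
\eta_{qr}=X^+_q\diamond\ddot Z^+_r+\dot X^+_q\diamond Z^+_{\eps,r}
=X^+_{\eps,q}\diamond Z^+_{\eps,r}-X^+_q\diamond\big(Z+\eps\cc P_N\dx^2X\big)^+_r .
\]
We claim that for $j\le j_0+1$,
\begin{equation}\label{eq:chaos}
\big[\ddot\Xi_{\ell,r}-1_{[\tau,T]}E^-_\ell\,\ii\ell_q\eta_{qr}\big]_j\lesssim2^{j/2}(\eps2^j)^2+\eps^{5/3}2^{3j/2}.
\end{equation}
The layer terms satisfy this by Proposition~\ref{prop:size}. On $[0,\tau]$, the $\eps^{3/2}2^{3j/2}$ parts of \eqref{eq:cb} and \eqref{eq:cc} gain the factor $2^j\sqrt\tau\lesssim\eps^{1/6}$.

On $[\tau,T]$ put $b=E^-(E^+-1-\ii\ell\cdot X^+)$. Then
\[
E\diamond\ddot Z=E^-\,\ii\ell_qX_q^+\diamond\ddot Z^++E\diamond\ddot Z^-+E^-\diamond\ddot Z^++b\diamond\ddot Z^+ .
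\]
We apply \eqref{eq:w3} to the last three terms. In the first of them the modes are restricted to $|k|\le L$. In the second the weight is Lipschitz with constant $\lesssim L^{1/2}$. In the third $B_0,B_1\lesssim L^{-1/2}$. Each is therefore $\lesssim2^{j/2}(\eps2^j)^2+\eps^{7/4}2^{3j/2}$.

In $E^{[\theta]}\diamond\dot X\diamond Z_\eps$ we may replace the weight by $E^-$, by \eqref{eq:cc} and $\tn{E^{[\theta]}-E^-}\lesssim L^{-1/2}$. The pairs of modes in which at least one mode is at most $L$ contribute at most $C\eps^4L$ to $\mathfrak m$. Both errors are $\lesssim\eps^{7/4}2^{3j/2}$. This proves \eqref{eq:chaos}.

Pairing \eqref{eq:chaos} with $(A_\ell^L)^\top\psi^L=\OO_{3/2}(1)$ gives an error $\lesssim\eps^{5/3}$. Hence
\begin{equation}\label{eq:clt}
\langle\RR_\eps,\varphi\rangle=\langle\Phi^\eps,\eta\rangle+o(\eps^{3/2}),\qquad
\Phi^\eps_{qr}=1_{[\tau,T]}\sum_\ell\ii\ell_qE^-_\ell\sum_{j\le j_0}\delta_j\big(\psi^L_iA^L_{\ell,ir}\big).
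\end{equation}
Here $\Phi^\eps$ is $\mathcal F_L$-measurable and $\eta$ is independent of $\mathcal F_L$. Moreover $\Phi^\eps\to\one\Phi$ in $L^2_tH^{1/4}_x$ in probability.

\emph{Step 3: deterministic test functions.} For $\dot X^+\diamond Z_\eps^+$ we have $\mathfrak m\le C\eps^3$. For $X^+\diamond\ddot Z^+$, the pairs with $|k_2|\le2|k_1|$ contribute at most $C\eps^3$. The other pairs contribute at most $CL^{-1}\eps^2(\eps|k|\wedge1)^2\le C\eps^3|k|^{1/2}$. So \eqref{eq:schur} gives, for deterministic $\phi$,
\begin{equation}\label{eq:var}
\E|\langle\phi,\eta\rangle|^2\le C\eps^3\|\phi\|^2_{L^2_tH^{1/4}_x}.
\end{equation}
The same bound holds if any subset of the pairs of modes is retained.

Suppose now that $\phi$ is smooth, compactly supported in time, and has only the spatial modes $|k|\le k_*$. The field $\eta_{qr}$ is a double Wiener integral. Rescale one of its two frequencies as $(\omega/\eps^2,x/\eps)$, keeping their sum fixed. Its kernel, divided by $\eps^3$, then converges almost everywhere to $\mathfrak k(\omega,x)$. By Lemma~\ref{lem:kernels} the square of the rescaled kernel is dominated by $Cx^2(x^2\wedge|x|)^2(|\omega|+x^2)^{-4}$, which is integrable. Since $\mathfrak k(-\omega,-x)=\overline{\mathfrak k(\omega,x)}$, the two Wick pairings give
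\[
\eps^{-3}\E\langle\phi,\eta\rangle^2\to\frac1{4\pi^2}\Big(\int|\mathfrak k|^2\int\phi_{qr}\phi_{qr}+\int\mathfrak k^2\int\phi_{qr}\phi_{rq}\Big)
=\sigma_+^2\|\phi^{\rm s}\|^2+\sigma_-^2\|\phi^{\rm a}\|^2 .
\]

Group the pairs of modes $(k_1,k_2)$ according to $k=|k_1|$. This writes $\langle\phi,\eta\rangle$ as the sum of a $2k_*$-dependent sequence in the second chaos, whose terms have variances at most $C(\eps^4\wedge\eps^2k^{-2})$. By equivalence of moments, the fourth cumulant of $\eps^{-3/2}\langle\phi,\eta\rangle$ is $O(\eps)$. A sequence in a fixed chaos whose variances converge and whose fourth cumulants tend to zero is asymptotically normal \cite{NP05}. By \eqref{eq:var} and density, the conclusion extends to every deterministic family $\phi_\eps$ that converges in $L^2_tH^{1/4}_x$.

\emph{Step 4: conclusion.} Apply Step 3 conditionally on $\mathcal F_L$, along subsequences on which $\Phi^\eps$ converges almost surely. We obtain
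\[
\E\big[e^{\ii\theta\eps^{-3/2}\langle\Phi^\eps,\eta\rangle}\,\big|\,\mathcal F_L\big]\to e^{-\theta^2\Sigma/2}
\]
in probability. The $\sigma$-fields $\mathcal F_L$ increase to the $\sigma$-field generated by $W$, so \eqref{eq:clt} gives the stable convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
We use the Galerkin scheme with mesh $\eps$. For this scheme $\mathfrak k=-\ii x(\omega^2+x^4)^{-1}1_{|x|>1}$. Hence $\sigma_+=0$ and
\[
\sigma_-^2=\frac1{2\pi^2}\int_{|x|>1}\frac{\pi}{2x^4}\,dx=\frac1{6\pi}.
\]
Let $\psi^{1/\eps}$ be as in Step 1 above, and let $f^{(1)}_\eps$ be $f^{(1)}$ evaluated at $u_\eps$ instead of $\bar u$. Then
\[
\mathcal Y^*_\eps=\langle u_\eps,\varphi\rangle-\eps\langle\psi^{1/\eps},\one f^{(1)}_\eps\rangle
\]
is $\mathcal F_{1/\eps}$-measurable. We have $\psi^{1/\eps}-\psi=\OO_{7/10}(\eps^{4/5})$ and $\one(f_\eps^{(1)}-f^{(1)})=\OO_{-13/10}(\eps^{4/5})$. Also, $\langle\dot X,\varphi\rangle$ is rapidly small. So \eqref{eq:expansion} and \eqref{eq:clt} give
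\[
\mathcal Y^*_\eps-\langle\bar u,\varphi\rangle=\langle\Phi^\eps,\eta\rangle+o(\eps^{3/2}).
\]

For this scheme, $\eta$ contains only pairs in which at least one mode exceeds $1/\eps$. For $\phi$ as in Step 3, the pairs with exactly one such mode contribute $O(\eps^4)$ to the variance. By \eqref{eq:var} they are therefore negligible for $\Phi^\eps$ as well. The remaining part of $\eta$ is independent of $\mathcal F_{1/\eps}$. Thus the conditional law of $\eps^{-3/2}(\langle\bar u,\varphi\rangle-\mathcal Y^*_\eps)$ given $\mathcal F_{1/\eps}$ converges in probability to the centred normal law with variance $\|\Phi^{\rm a}\|^2/6\pi$.

Among all intervals of length $2\delta$, this law gives the largest mass to the centred one. Since $\mathcal Y_\eps-\mathcal Y^*_\eps$ is $\mathcal F_{1/\eps}$-measurable, the inequality follows, with equality for $\mathcal Y^*_\eps$. For non-periodic coefficients, approximate the localising event by $\mathcal F_{1/\eps}$-measurable events. In the definition of $\mathcal Y^*_\eps$, let $R_0$ tend to infinity sufficiently slowly as $\eps\downarrow0$.
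\end{proof}

\appendix

\section{Regularity of distribution-valued processes}

\begin{lemma}\label{lem:kolm}
Let $f$ be a random distribution supported in a time interval of length $\mathsf T\ge1$, and suppose that $[f]_j\le B2^{-\alpha j}$ for all $j$. Then
\[
\Big\|\sup_j2^{(\alpha-4/p)j}\big(\|\delta_jf\|_\infty+\|\delta_jf\|_{L^1_{t,x}}\big)\Big\|_{L^p}\le C\mathsf TB .
\]
\end{lemma}

\begin{proof}
Restricted to the supporting interval, the kernel of $\delta_j$ centred at $z$ is a multiple of an element of $\BB_j$. The multiple decays rapidly with the distance from $z$ to that interval. Integrate the resulting moment bounds over $z$, apply Bernstein's inequality, which costs $2^{3j/p}$, and sum over $j$.
\end{proof}

\begin{lemma}\label{lem:ind}
Let $I$ be a time interval of length at most $T$, and let $-2<\beta'\le\beta<0$. Then
\[
\|1_If\|_{\beta'}\le C|I|^{(\beta-\beta')/2}\|f\|_\beta .
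\]
If $f$ is H\"older continuous of exponent $\frac12-\kappa$ on $(0,T]\times\T$, then $\|\delta_j(\one f)\|_{L^4_tL^\infty_x}\le C2^{-(1/2-\kappa)j}$.
\end{lemma}

\begin{proof}
Decompose $1_I$ smoothly according to the dyadic distance from the endpoints. Against a bump at scale $2^{-j}$, a piece of length $4^{-j'}\le4^{-j}$ contributes at most $C4^{j-j'}2^{-\beta j'}\|f\|_\beta$. The remaining smooth part contributes at most $C2^{-\beta j}\|f\|_\beta$, and is absent if $|I|\le4^{-j}$. Summing over $4^{-j'}\le4^{-j}\wedge|I|$ gives the first bound. For the second, each of the two jumps adds at most $C(1+4^j|t-t_*|)^{-2}$ to $|\delta_j(\one f)|$, where $t_*\in\{0,T\}$.
\end{proof}

\section{Regularity properties of the kernels}

\begin{lemma}\label{lem:kernels}
The profiles in Section~\ref{sec:wick} are as stated. For $\nu<\frac12$, the parabolic $\nu$-H\"older norms of $X$ and $X_\eps$ on $(0,T]\times\T$ have moments bounded uniformly in $\eps$. The stationary versions of the fields have space-time symbols bounded by $C|k|s(k)/(|\omega|+k^2)$. If $M$ has degree $d''$, and $\zeta,\zeta'$ are Gaussian parts of degrees $d,d'$, then for every $r$,
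\begin{align*}
|M_j(t,x)|&\le C_r(1+j)\,\varpi_{d''}(j)\,2^j(1+4^j|t|)^{-r}(1+2^j|x|)^{-1},\\
|C_j(t,x)|&\le C(1+j)^2\,\varpi_d(j)\varpi_{d'}(j)\,2^j(1+2^j|x|)^{-1}.
\end{align*}
In particular, the $L^1$ norm of $M_j$ is at most $C(1+j)^24^{-j}\varpi_{d''}(j)$.
\end{lemma}

\begin{proof}
Suppose a symbol is supported in $|k|\le C2^j$, and its supremum and total variation are at most $B$. By summation by parts, its kernel is bounded by $CB2^j(1+2^j|x|)^{-1}$. For a space-time symbol we also integrate by parts in $\omega$.

On the $j$-th parabolic annulus, the symbol $(\ii\omega+k^2m(\eps k))^{-1}$ is a Lipschitz function of $1/m\in\{0\}\cup[c_m,1/c_m]$, with constant $C4^{-j}$. The same holds after applying powers of $4^j\partial_\omega$. By Assumption~\ref{as:m}, each dyadic range of $k$ thus contributes $C4^{-j}$ to its variation. The factors $h$ and $g$ are bounded and have bounded variation on dyadic ranges; for $g$ this follows from $|g'(x)|\le C(1+|x|)^{-1}$. This gives the bounds of degree $0$, both for the kernels and for the symbols of $Z$, $Z_\eps$ and $\dx X_\eps$, which carry an extra factor $|k|$.

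If $\eps2^j$ is below a small constant, use the expansions
\[
m(x)=1+O(x^2),\qquad h(x)=1+O(x^2),\qquad g(x)=1+\ii\cc x+O(x^2),
\]
which may be differentiated once. First differences then gain a factor $\eps2^j$. The objects $\dot X$, $\ddot Z$ and $\ddot\KK$ gain $(\eps2^j)^2$. Otherwise use the triangle inequality. The symbol of $C_j$ is the product of two such symbols with a smooth cut-off. This proves the displayed bounds, and the same alternative applied to a single mode gives the pointwise bounds on the symbols and on $\mathsf q$.

Finally, on $|k|\sim2^j$ the supremum and variation of $e^{-tk^2m(\eps k)}$ are at most $Ce^{-c4^jt}$. Since the finite values of $m$ are bounded, the same holds for its time derivative with an extra factor $4^j$. Differences gain as above. Applying these multipliers to $u^0$ gives the bounds on the means and their H\"older regularity. The centred parts of $X$ and $X_\eps$ have increments of variance at most $C|z-z'|$, so Kolmogorov's criterion applies.
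\end{proof}

\end{document}
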